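\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{times}
\usepackage{natbib}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqd}{\stackrel{d}{=}}
\DeclareMathOperator{\med}{median}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of Exactness for the Cyclic Permutation Test\\ in Fixed-Design Linear Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lei and Bickel proved that their Cyclic Permutation Test (CPT) controls the Type I error in finite samples, for every fixed design and all exchangeable errors. We derive their theorem from one identity and one count, with no condition on the sample size $n$ or the dimension $p$. The sample size matters only for whether the test can reject. For a single coefficient at level $\alpha$, and for almost every design, the threshold is $n/p\ge 1/\alpha$, slightly above the usually quoted $1/\alpha-1$. From this threshold on, the CPT with optimal weights amounts to one least squares fit on $1/\alpha$ shifted copies of the design. The same proof covers another permutation, which gives a non-degenerate test on the whole of the quoted range at the usual levels.
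\end{abstract}

\section{Introduction}

This article concerns the linear model
\[
y=\beta_0\one+X\beta+\eps ,
\]
in which the design $X\in\R^{n\times p}$ is non-random, $\one$ is the vector of $n$ ones, and $\eps$ is a random error. The hypothesis of interest is
\[
H_0: R^T\beta=0,\qquad R\in\R^{p\times r},\quad \operatorname{rank}(R)=r .
\]
Following \citet{lei2021}, we call a test exact at level $\alpha$ when its Type I error is at most $\alpha$ at the given sample size.

\citet{lei2021} introduced the Cyclic Permutation Test (CPT), which is exact whenever the errors are exchangeable. Their main result, Theorem 1 in the numbering of the arXiv version, has two parts. If $n>m(p-r)$, a certain linear system has a non-zero solution. Moreover, every solution yields $m+1$ linear statistics whose joint null distribution is unchanged by cyclic shifts. Ranking these statistics gives the test. The closest existing arguments are the following, and further attributions are in Appendix \ref{app:review}.
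\begin{itemize}
\item The original proof reparametrizes the hypothesis, counts the unknowns of a block linear system, and uses four propositions. These treat the distribution of a rank, the level of a rank test, transformations of invariant statistics, and the noise terms after a reduction to $n$ divisible by $m+1$.
\item \citet{li2026} rework that proof for arbitrary permutation groups, in order to extend it to non-exchangeable errors.
\item \citet{pouliot2024} proves exactness for particular weights, obtained by projecting the tested covariate away from all permuted nuisance covariates.
\item \citet{wen2025} and \citet{guan2024} analyse different tests, with guarantees at levels $\alpha$ and $2\alpha$ respectively.
\end{itemize}

We prove both parts of the theorem, together with the resulting statement about the level, in three short paragraphs and without auxiliary lemmas. A non-zero solution can be written down for every $n$. Invariance is the single identity \eqref{eq:key}, which treats the mean, the noise and the leftover rows together. One classical count then handles one-sided statistics, two-sided statistics and ties. The underlying symmetry is that of Lei and Bickel, whose proof is itself elementary. Our simplification removes its reductions, its intermediate propositions and its hypothesis on $n$.

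The solution that exists for every $n$ gives a test that never rejects, so we also prove that a non-degenerate solution exists when $n\ge(m+1)(p-r+1)$. This bound cannot be improved: below it, for almost every design, all solutions are degenerate, including those supplied by the original count. The results after Theorem \ref{thm:main} concern this issue and the power of the test. None of them is used to prove Theorem \ref{thm:main}.

\section{Cyclic Permutation Test}

\subsection{Main idea}

Fix an integer $m\ge1$ and put
\[
K=m+1,\qquad t=\lfloor n/K\rfloor,\qquad q=p-r .
\]
Let $Z=XV$, where the columns of $V\in\R^{p\times q}$ form a basis of the null space of $R^T$. For the hypothesis $\beta_1=\cdots=\beta_r=0$, one can take the last $q$ columns of $X$ as $Z$. Under $H_0$,
\[
y=\mu+\eps,\qquad \mu=\beta_0\one+Z\theta\quad\text{for some }\theta\in\R^q .
\]
Define the permutation matrix $\Pi$ by
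\[
\Pi v=(v_{t+1},\ldots,v_{Kt},\;v_1,\ldots,v_t,\;v_{Kt+1},\ldots,v_n)^T ,
\]
so that $\Pi^K=I$. Given a non-random weight vector $\eta\in\R^n$, the statistics of the CPT are
\[
S=(S_0,\ldots,S_m),\qquad S_j=y^T\Pi^j\eta ,
\]
with indices read modulo $K$. Write $\pi_L S=(S_1,\ldots,S_m,S_0)$.

The idea is that shifting the statistics is the same as permuting the errors. If $\mu^T\Pi^j\eta$ does not depend on $j$, then
\begin{equation}\label{eq:key}
S_{j+1}=\mu^T\Pi^{j+1}\eta+\eps^T\Pi^{j+1}\eta=(\mu+\Pi^T\eps)^T\,\Pi^j\eta\qquad\text{for every }j .
\end{equation}
Thus $\pi_LS$ is the vector $S$ computed from $\mu+\Pi^T\eps$ in place of $\mu+\eps$.

\subsection{Construction for Type I error control}

We use the assumption and the condition of Lei and Bickel.
\begin{itemize}
\item[A1] The distribution of $\eps$ is unchanged by every permutation of its coordinates.
\item[C1] $Z^T\Pi^j\eta=Z^T\eta$ for $j=1,\ldots,m$.
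\end{itemize}
Their linear system is C1 with the common value $Z^T\eta$ listed as an additional unknown, so its non-zero solutions correspond to those of C1. Call a solution degenerate if $\Pi\eta=\eta$. For such a solution all the $S_j$ coincide.

To define the test, let $g$ be any measurable real function with $g(z;\pi_Lw)=g(z;w)$, and set
\[
T_j=g(S_j;S),\qquad \rho_j=\big|\{i\in\{0,\ldots,m\}:T_i\ge T_j\}\big| .
\]
The CPT rejects when the p-value $\rho_0/K$ is at most $\alpha\in(0,1)$. Its one-sided form uses $g(z;w)=z$, and its two-sided form uses $g(z;w)=|z-\med(w)|$.

\begin{theorem}\label{thm:main}
Let $X$ be arbitrary and assume A1.
\begin{enumerate}[(a)]
\item C1 has a non-zero solution for every $n$, and in particular for $n>mq$. It has a non-degenerate solution if $n\ge K(q+1)$.
\item For every solution of C1, under $H_0$,
\[
S\eqd\pi_LS\eqd\cdots\eqd\pi_L^mS .
\]
\item For every solution of C1, $\P_{H_0}(\rho_0/K\le\alpha)\le\alpha$. If $k=\alpha K$ is an integer, equality holds if and only if the $k$th and $(k+1)$th largest of the $T_j$ differ almost surely. In particular, it holds if there are almost surely no ties.
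\end{enumerate}
\end{theorem}

Parts (a) and (b) contain Theorem 1 of \citet{lei2021}. Part (c) contains what their Propositions 1--3 give for the CPT. All proofs are in Appendix \ref{app:proofs}.

\begin{remark}
Equality in (c) needs some condition, as $\eps=0$ shows. Asking for no ties at all is too much for the two-sided test with $K$ even, because the two middle statistics are equidistant from the usual median. The condition in (c) allows this tie.
\end{remark}

The bound in (a) is sharp. To state this, form the matrix of shifted designs
\[
D=(X,\;\Pi X,\;\ldots,\;\Pi^mX)\in\R^{n\times Kp}.
\]

\begin{theorem}\label{thm:sharp}
The following hold for Lebesgue-almost every $X$.
\begin{enumerate}[(a)]
\item If $n<K(q+1)$, every solution of C1 is degenerate, so the p-value is identically $1$.
\item If $n\ge Kp$, the matrix $D$ has full column rank.
\end{enumerate}
\end{theorem}

For illustration, take $r=1$, $K=1/\alpha=20$, $n=1000$ and $p=51$. Then $n/p>1/\alpha-1$, yet for almost every design the CPT cannot reject. The simulations of Lei and Bickel have $n=1000$ and $p\le40$, and so lie above the threshold.

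\subsection{Construction for high power when $r=1$}

Consider $H_0:\beta_1=0$, and let $e_1$ be the first coordinate vector of $\R^p$. Lei and Bickel choose the weights by maximizing $\delta$ over $\delta\in\R$, $\gamma\in\R^p$ and $\eta\in\R^n$ subject to
\begin{equation}\label{eq:opt}
\|\eta\|_2=1,\qquad X^T\Pi^j\eta=\gamma+\delta e_1I(j=0)\quad(j=0,\ldots,m).
\end{equation}
These constraints imply C1. By Theorem \ref{thm:sharp}(a), the maximum is zero for almost every $X$ when $n<Kp$. In that case the residual vector normalized in their Theorem 2 vanishes, even if $n\ge mp$.

When the maximum is positive, the solution is ordinary least squares. Write a coefficient vector for $D$ as $b=(b_0,\ldots,b_m)$, with $b_j\in\R^p$ attached to $\Pi^jX$, and define the contrast $c$ by
\[
c^Tb=b_{01}-\frac1K\sum_{j=0}^m b_{j1}.
\]
As usual, $c$ is called estimable if it lies in the row space of $D$. By Theorem \ref{thm:sharp}(b), this holds for almost every $X$ when $n\ge Kp$.

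\begin{theorem}\label{thm:ols}
The maximum $\delta^*$ under \eqref{eq:opt} is positive if and only if $c$ is estimable. In that case let $w$ be the shortest solution of $D^Tw=c$. Then $\delta^*=1/\|w\|_2$, the optimal weight vector is $\eta=\delta^*w$, and
\[
S_j=\delta^*\Big(\hat b_{j1}-\frac1K\sum_{i=0}^m\hat b_{i1}\Big),
\]
where $\hat b$ is any minimizer of $\|y-Db\|_2$.
\end{theorem}

\begin{proposition}\label{prop:power}
Assume A1, let $K=1/\alpha\ge3$, and suppose that $c$ is estimable. The power of the two-sided CPT with these weights tends to $1$ as $|\beta_1|\to\infty$. If $\eps$ has a density on $\R^n$, its Type I error equals $\alpha$.
\end{proposition}

\subsection{Implementation}

The two-sided test is unchanged by a common translation or rescaling of the $S_j$. When $c$ is estimable and $K=1/\alpha$, it therefore takes the following form.
\begin{enumerate}[{Step} 1]
\item Regress $y$ on $X,\Pi X,\ldots,\Pi^mX$ by least squares.
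\item Collect the $K$ coefficients of the tested covariate and of its shifted copies.
\item Reject if the unshifted coefficient is strictly farther from their median than all the others.
\end{enumerate}
The rows may first be reordered by any rule depending only on $X$, since this preserves A1.

\section{Discussion}

\subsection{Recovering the range $n/p\ge1/\alpha-1$}

The proof of Theorem \ref{thm:main}(b) and (c) uses only that $\Pi$ is a permutation matrix with $\Pi^K=I$. The obstruction in Theorem \ref{thm:sharp} can often be avoided by giving $\Pi$ cycles of two lengths.

\begin{proposition}\label{prop:two}
Assume A1 and consider $H_0:\beta_1=0$. Suppose that $K=1/\alpha=K_1K_2$ for coprime integers $2\le K_1<K_2$, and that $n\ge(K_1+K_2)p$. Let $\Pi$ shift the first $K_1p$ coordinates cyclically by $p$ places, do the same to the next $K_2p$, and fix the rest. Let $T_j=|S_j-\bar S|$, where $\bar S$ is the mean of the $S_j$.

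For almost every $X$, there is a solution of C1 for which the test is exact, has power tending to $1$ as $|\beta_1|\to\infty$, and has Type I error equal to $\alpha$ whenever $\eps$ has a density on $\R^n$.
\end{proposition}

Since $K_1+K_2\le K-1$, this covers the whole range $n/p\ge1/\alpha-1$ unless $1/\alpha$ is a prime power. For $\alpha=0.1$, $0.05$, $0.01$ and $0.005$, it suffices that $n/p$ be at least $7$, $9$, $29$ and $33$ respectively. We make no claim about efficiency at moderate signal strength.

\subsection{Connection to knockoffs}

Lei and Bickel noted a resemblance between their test and the knockoffs of \citet{barber2015}. Theorem \ref{thm:ols} makes it concrete: the tested covariate competes with $m$ copies of itself in a joint regression. This also explains the threshold $n\ge p/\alpha$, because that regression has $p/\alpha$ columns.

\appendix

\section{Technical Proofs}\label{app:proofs}

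\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Every vector fixed by $\Pi$ solves C1, for instance $\eta=\one$. The fixed vectors form a space of dimension $t+(n-Kt)=n-mt$. As C1 consists of $mq$ homogeneous equations, it has further solutions when $t>q$, that is, when $n\ge K(q+1)$.

(b) By C1 and $\one^T\Pi=\one^T$, the number $\mu^T\Pi^j\eta$ does not depend on $j$. Hence \eqref{eq:key} holds. Since $\mu+\Pi^T\eps\eqd\mu+\eps$ by A1, we get $\pi_LS\eqd S$, and applying powers of $\pi_L$ gives the rest.

(c) Shifting $S$ shifts $(T_j)$ and hence $(\rho_j)$, so by (b) the $\rho_j$ have a common distribution. Therefore
\[
K\,\P_{H_0}(\rho_0\le\alpha K)=\E|J|,\qquad J=\{j:\rho_j\le\alpha K\}.
\]
If $J$ is not empty, take $j\in J$ with the smallest $T_j$. Then $J=\{i:T_i\ge T_j\}$, so $|J|=\rho_j\le\alpha K$. When $k=\alpha K$ is an integer, $|J|=k$ exactly when some $\rho_j$ equals $k$, that is, when the $k$th and $(k+1)$th largest values differ.
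\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $t=0$, then $\Pi=I$ and there is nothing to prove. For $W\in\R^{n\times k}$ with $1\le k\le t$, let $D_W=(W,\Pi W,\ldots,\Pi^mW)$. If $W$ consists of the first $k$ coordinate vectors, the columns of $D_W$ are distinct coordinate vectors. So $\det(D_W^TD_W)$ is a non-zero polynomial in $W$, and $D_W$ has full column rank for almost every $W$. Taking $W=X$ proves (b).

In (a) we have $t\le q$. Let $W$ consist of the first $t$ columns of $Z$. The linear map $X\mapsto W$ is onto, so $D_W$ has full column rank for almost every $X$. The $mt$ columns of the matrices $(\Pi^{K-j}-I)W$, $j=1,\ldots,m$, are then independent. Every solution of C1 is orthogonal to them, so the solution space has dimension at most $n-mt$. It therefore equals the space of vectors fixed by $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ols}]
The $j$th block of $D^T\eta$ is $X^T\Pi^{-j}\eta$. Hence the linear constraints in \eqref{eq:opt} say that
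\[
D^T\eta=\delta c+(\gamma',\ldots,\gamma'),\qquad\gamma'=\gamma+\delta e_1/K .
\]
Let $\bar\eta=K^{-1}\sum_j\Pi^j\eta$, the orthogonal projection of $\eta$ onto the vectors fixed by $\Pi$. Each block of $D^T\bar\eta$ is the average of the blocks of $D^T\eta$. This average is $\gamma'$, because the blocks of $c$ sum to zero. Thus $D^T(\eta-\bar\eta)=\delta c$. If $\delta>0$, then $c$ is estimable and
\[
\delta\|w\|_2\le\|\eta-\bar\eta\|_2\le1,
\]
with equality throughout only if $\bar\eta=0$ and $\eta=\delta w$. Conversely, if $c$ is estimable, then $\eta=w/\|w\|_2$ is feasible with $\delta=1/\|w\|_2$.

The shortest solution $w$ lies in the column space of $D$, so $w^Ty=w^TD\hat b=c^T\hat b$. The matrix $\Pi^{-j}$ is orthogonal and permutes the blocks of $D$, so $(\hat b_{i+j})_{i=0}^m$ is a least squares solution for the response $\Pi^{-j}y$. The formula for $S_j=\delta^*w^T\Pi^{-j}y$ follows.
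\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:power}]
By \eqref{eq:opt}, up to a term common to all $j$,
\[
S_j=\delta^*\beta_1I(j=0)+\eps^T\Pi^j\eta .
\]
Since $K\ge3$, the median of $S$ lies between the least and the greatest of $S_1,\ldots,S_m$. For each value of $\eps$, therefore, $T_0\to\infty$ as $|\beta_1|\to\infty$, while $T_1,\ldots,T_m$ stay bounded. So the power tends to $1$.

Now suppose that $\eps$ has a density, and let $a\in\R^K$ be non-zero with $\sum_ja_j=0$. By \eqref{eq:opt}, the inner product of $\sum_ja_j\Pi^j\eta$ with $\Pi^iXe_1$ is $\delta^*a_i$. Hence $\sum_ja_j\Pi^j\eta\ne0$, and $\sum_ja_jS_j\ne0$ almost surely. A tie for the largest $T_j$ requires either that two of the $S_j$ agree or that $\max S+\min S=2\med(S)$. As $K\ge3$, either event forces one of finitely many such contrasts to vanish. Theorem \ref{thm:main}(c) with $k=1$ completes the proof.
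\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Apply Theorem \ref{thm:sharp}(b) to each of the two groups of rows, with $K_1$ or $K_2$ in place of $K$. For almost every $X$, both matrices of shifted designs are invertible. So there are vectors $u$ and $v$, supported on the respective groups, such that for all integers $j$,
\[
X^T\Pi^ju=e_1I(K_1\mid j),\qquad X^T\Pi^jv=e_1I(K_2\mid j).
\]
Then $\eta=u+v$ solves C1. Since $\Pi^K=I$, parts (b) and (c) of Theorem \ref{thm:main} apply, and the test is exact.

The difference $S_j-\bar S$ is the sum of a function of $\eps$ alone and $\beta_1h_j$, where
\[
h_j=I(K_1\mid j)+I(K_2\mid j)-1/K_1-1/K_2 .
\]
Coprimality and $0<1/K_1+1/K_2<1$ give $h_0>1>|h_j|$ for $1\le j\le m$. Hence the power tends to $1$.

The vectors $\Pi^ju$, $0\le j<K_1$, are independent, because their inner products with $\Pi^iXe_1$, $0\le i<K_1$, form an identity matrix. The same holds for $\Pi^jv$, $0\le j<K_2$, and the two families have disjoint supports. Let $i\ne j$ lie in $\{0,\ldots,m\}$. The linear form $S_i-S_j$ in $y$ is non-zero, since $i$ and $j$ differ modulo $K_1$ or modulo $K_2$. The form $S_i+S_j-2\bar S$ is also non-zero, since $K_2\ge3$ and so some shift of $v$ enters it with coefficient $-2/K_2$. If $\eps$ has a density, the $T_j$ are thus almost surely distinct, and equality holds in Theorem \ref{thm:main}(c).
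\end{proof}

\section{1952--2026: A Brief Review of the Ingredients}\label{app:review}

\subsection{Group invariance}

Averaging a test over a finite group and counting the rejections goes back to \citet{hoeffding1952}; see also \citet[Section 15.2]{lehmann2005} and \citet{hemerik2018}. Our proof of Theorem \ref{thm:main}(c) is that argument, written out to make the article self-contained. The block shift, condition C1, the class of functions $g$ and the problem \eqref{eq:opt} are due to \citet{lei2021}. Identity \eqref{eq:key} merges their calculation for the noise terms with their treatment of the mean. That other permutation groups can be used in the CPT was observed by \citet{li2026}. For a different test, the same authors use groups acting on disjoint sets of rows, as we do in Proposition \ref{prop:two}.

\subsection{Regression on permuted designs}

\citet{wen2025} and \citet{guan2024} adjoin one permuted copy of the nuisance design at a time, while \citet{pouliot2024} projects out all the copies generated by a group. Theorem \ref{thm:ols} shows that the optimal CPT is a construction of this kind, with the copies of the tested covariate adjoined as well. Its proof is the Gauss--Markov argument. The condition that $n/p$ reach or exceed $1/\alpha-1$ is quoted as the requirement of the CPT by \citet{guan2024}, \citet{wen2025} and \citet{li2026}. We are not aware of an earlier statement of the threshold in Theorem \ref{thm:sharp}.

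\begin{thebibliography}{9}

\bibitem[Barber \& Cand\`es(2015)]{barber2015}
\textsc{Barber, R.~F.} \& \textsc{Cand\`es, E.~J.} (2015).
Controlling the false discovery rate via knockoffs.
\textit{The Annals of Statistics} \textbf{43}, 2055--2085.

\bibitem[Guan(2024)]{guan2024}
\textsc{Guan, L.} (2024).
A conformal test of linear models via permutation-augmented regressions.
\textit{The Annals of Statistics} \textbf{52}. arXiv:2309.05482.

\bibitem[Hemerik \& Goeman(2018)]{hemerik2018}
\textsc{Hemerik, J.} \& \textsc{Goeman, J.} (2018).
Exact testing with random permutations.
\textit{TEST} \textbf{27}, 811--825.

\bibitem[Hoeffding(1952)]{hoeffding1952}
\textsc{Hoeffding, W.} (1952).
The large-sample power of tests based on permutations of observations.
\textit{The Annals of Mathematical Statistics} \textbf{23}, 169--192.

\bibitem[Lehmann \& Romano(2005)]{lehmann2005}
\textsc{Lehmann, E.~L.} \& \textsc{Romano, J.~P.} (2005).
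\textit{Testing Statistical Hypotheses}, 3rd ed. Springer.

\bibitem[Lei \& Bickel(2021)]{lei2021}
\textsc{Lei, L.} \& \textsc{Bickel, P.~J.} (2021).
An assumption-free exact test for fixed-design linear models with exchangeable errors.
\textit{Biometrika} \textbf{108}, 397--412. arXiv:1907.06133.

\bibitem[Li et~al.(2026)]{li2026}
\textsc{Li, Z.}, \textsc{Zhou, H.} \& \textsc{Zhang, Z.} (2026).
Group permutation testing in linear model: sharp validity, power improvement, and extension beyond exchangeability.
arXiv:2601.17734.

\bibitem[Pouliot(2024)]{pouliot2024}
\textsc{Pouliot, G.~A.} (2024).
An exact $t$-test.
Working paper, University of Chicago.

\bibitem[Wen et~al.(2025)]{wen2025}
\textsc{Wen, K.}, \textsc{Wang, T.} \& \textsc{Wang, Y.} (2025).
Residual permutation test for regression coefficient testing.
\textit{The Annals of Statistics} \textbf{53}. arXiv:2211.16182.

\end{thebibliography}

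\end{document}
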